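\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{mainresult}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem*{fact}{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\td}{t.d.}
\DeclareMathOperator{\im}{Im}

\title[Generic solutions via iterated logarithms]
{Generic solutions of exponential equations via iterated logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent D'Aquino, Fornasiero and Terzo deduced from Schanuel's Conjecture
that certain equations
\[ p(z, e^z, e^{e^z}, e^{e^{e^z}})=0 \]
with algebraic coefficients have generic solutions. We give a short proof,
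valid for any number of iterations, which uses only Hurwitz's theorem in one
variable and valuations on a polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

Write $e_0(z)=z$ and $e_{j+1}(z)=e^{e_j(z)}$. This note concerns the zeros of
the entire function
\begin{equation}\label{function}
f(z)=p(z,e_1(z),\ldots,e_k(z)),
\end{equation}
where $k\geq1$ and $p\in\Q^{alg}[x_0,\ldots,x_k]$. A solution $a$ of $f(z)=0$
is called \emph{generic} if
\[ \td_{\Q}(a,e_1(a),\ldots,e_k(a))=k. \]
Apart from some degenerate cases, $f$ has infinitely many zeros by a theorem of
Katzberg \cite{katz}. Infinitely many of them may fail to be generic: for
$p=x_3-x_0$, every fixed point of the exponential is such a zero. So the zeros
have to be selected, and their transcendence degree is then computed with the
help of the following statement.

\medskip
\noindent{\bf Schanuel's Conjecture (SC):} If $t_1,\ldots,t_d$ are
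$\Q$-linearly independent complex numbers, then
$\td_{\Q}(t_1,\ldots,t_d,e^{t_1},\ldots,e^{t_d})\geq d$.

\medskip
\noindent A proof of (SC), not yet refereed, was announced by OpenAI in
December 2026 (see \cite[Remark~1]{lawton}). We do not rely on it, and we mark
with (SC) the statements which assume the conjecture.

\begin{mainresult}
(SC) Let $k\geq1$, and let $p\in\Q^{alg}[x_0,\ldots,x_k]$ be an irreducible
polynomial in which both $x_0$ and $x_k$ occur. Then the equation $f(z)=0$ has
infinitely many generic solutions.
\end{mainresult}

The case $k=3$ is the main theorem of D'Aquino, Fornasiero and Terzo in
\cite{dft}, and the general case follows from their later paper \cite{dft2}.
Our contribution is the proof, which has two steps. First we take
$w=e_{k-1}(z)$ as the unknown. The lower iterates become iterated logarithms of
$w$, which vary so slowly that Hurwitz's theorem gives zeros $a$ of $f$ with
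$\abs{a},\abs{e_1(a)},\ldots,\abs{e_{k-1}(a)}$ increasing very fast
(Section~\ref{zeros}). Then we show that, if such a zero were not generic, one
of $e_1(a),\ldots,e_{k-1}(a)$ would be a linear combination of the previous
iterates with coefficients bounded by $\deg p$. It is too large for that
(Section~\ref{generic}).

\medskip
The interest in generic solutions comes from Zilber's conjectural
axiomatization of the complex exponential field \cite{zilber}, where their
existence is required by the axiom of Strong Exponential Closure. Under (SC),
the case $k=1$ was settled by Marker \cite{marker} for algebraic coefficients,
and by Mantova \cite{mantova} for complex coefficients.

The proof in \cite{dft} rewrites $f(z)=0$ as a system in several variables. The
system is solved by a method of Masser, based on Kantorovich's theorem and on
the asymptotics of algebraic functions on cones, and the transcendence degrees
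$0$, $1$ and $k-1$ are excluded by separate arguments. The proof in
\cite{dft2} applies to all irreducible $n$-dimensional subvarieties of
$\C^n\times(\C^*)^n$ over $\Q^{alg}$ which project dominantly to both factors.
It takes as input the theorem of Brownawell and Masser \cite{BM} on such
systems (reproved in \cite{akm}). It then confines the non-generic solutions to
a proper subvariety, using the definability of irreducible components and
Zariski closures in families and the saturation of $\C$. Our argument is
specific to \eqref{function}, but it needs none of these tools: there is no
analysis in several variables, no Zariski density theorem and no model theory.

\medskip
Several ideas are borrowed. Looking for a solution near a large period
corrected by a logarithm is the starting point of Masser's method
\cite[Section~2]{dft}. Bounds on roots and Rouch\'e's theorem are applied to
exponential sums in \cite{ag}, and the comparison of monomials in iterated
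logarithms is classical \cite{hardy}. The way in which (SC) enters, in the
first paragraph of the proof of Proposition~\ref{criterion}, is that of
\cite{dft,dft2}. Finally, exponentiating a linear relation and bounding its
coefficients in terms of $p$ is done in \cite{marker} and
\cite[Section~4]{dft}. In \cite{dft} the bound comes from divisibility by an
irreducible binomial, which requires that there be only one independent
relation. Valuations remove this restriction.

\section{Zeros of iterated exponential polynomials}\label{zeros}

From now on $N$ denotes the total degree of $p$, and we write
\[
p=\sum_{l\in S}c_l(x_0,\ldots,x_{k-1})\,x_k^l,
\qquad c_l\neq0 \text{ for all } l\in S.
\]
Under the hypotheses of the Main Theorem, $S$ has at least two elements.
Otherwise $p=c_lx_k^l$ with $l\geq1$ and $c_l$ nonconstant, and $p$ would be
reducible. In what follows we assume only that $\abs{S}\geq2$; in particular
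$N\geq1$.

Let $H=\{w\in\C:\im w>0\}$. The principal logarithm maps $H$ into itself, so
the formulas
\[
\lambda_{k-1}(w)=w,\qquad
\lambda_{j-1}(w)=\log\lambda_j(w)\quad(j=k-1,\ldots,1)
\]
define holomorphic functions on $H$. They satisfy
$e_j(\lambda_0(w))=\lambda_j(w)$ for $j<k$, and $e_k(\lambda_0(w))=e^w$.
Setting $C_l(w)=c_l(\lambda_0(w),\ldots,\lambda_{k-1}(w))$, we obtain
\[
F(w):=f(\lambda_0(w))=\sum_{l\in S}C_l(w)\,e^{lw}.
\]

\begin{lemma}\label{logs}
Let $l\in S$. As $\abs{w}\to\infty$ in $H$, the following hold.
\begin{enumerate}
\item[(i)] $\abs{\lambda_j(w)}\to\infty$ for all $j$, and
$\lambda_h(w)^M/\lambda_j(w)\to0$ for all $h<j$ and $M\in\N$.
\item[(ii)] Eventually $C_l(w)\neq0$, and $\log\abs{C_l(w)}=O(\log\abs{w})$.
\item[(iii)] If $w'\in H$ and $w'/w\to1$, then $C_l(w')/C_l(w)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $A\sim B$ for $A/B\to1$. The imaginary part of the logarithm is
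bounded, so by descending induction all $\abs{\lambda_j(w)}$ tend to infinity
and
\begin{equation}\label{asymp}
\lambda_{j-1}(w)\sim\log\abs{\lambda_j(w)}.
\end{equation}
This gives (i). Order the monomials of $c_l$ lexicographically, comparing first
the exponents of $x_{k-1}$, then those of $x_{k-2}$, and so on. By (i), the
leading term $\gamma x_0^{s_0}\cdots x_{k-1}^{s_{k-1}}$ dominates all the
others:
\[
C_l(w)\sim\gamma\,\lambda_0(w)^{s_0}\cdots\lambda_{k-1}(w)^{s_{k-1}}.
\]
Now (ii) follows, since eventually $1\leq\abs{\lambda_j(w)}\leq\abs{w}$. If
$w'\sim w$, then \eqref{asymp} and descending induction give
$\lambda_j(w')\sim\lambda_j(w)$ for all $j$, and (iii) follows.
\end{proof}

\begin{fact}[Hurwitz; see {\cite[Chapter VII, \S2]{conway}}]
Let $g_n$ be holomorphic functions converging uniformly on an open disc $D$ to
a function $g$. If $g$ has a zero in $D$ and is not identically zero, then
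$g_n$ has a zero in $D$ for all large $n$.
\end{fact}

\begin{prop}\label{existence}
The function $F$ has zeros in $H$ of arbitrarily large modulus.
\end{prop}

\begin{proof}
We freeze the coefficients at $\omega_n=2\pi in$, for large $n\in\N$. By
Lemma~\ref{logs}(ii), the polynomial $\sum_{l\in S}C_l(\omega_n)Y^l$ has at
least two nonzero terms. Hence it has a nonzero root, which we write as
$e^{u_n}$ with $\abs{\im u_n}\leq\pi$. Cauchy's bound on roots, applied to this
polynomial and to its reciprocal, gives
\[
\abs{e^{\pm u_n}}\leq1+\max_{l,l'\in S}\abs{C_l(\omega_n)/C_{l'}(\omega_n)}.
\]
So $u_n=O(\log n)$, again by Lemma~\ref{logs}(ii). Put
\[
B_n=\max_{l\in S}\abs{C_l(\omega_n)e^{lu_n}},\qquad
b_{l,n}=C_l(\omega_n)e^{lu_n}/B_n.
\]
Passing to a subsequence, we may assume that $b_{l,n}\to b_l$ for each
$l\in S$. Then $\max_l\abs{b_l}=1$ and $\sum_lb_l=0$.

For $\abs{\zeta}<1$ the point $\omega_n+u_n+\zeta$ lies in $H$, and its ratio
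to $\omega_n$ tends to $1$ uniformly in $\zeta$. By Lemma~\ref{logs}(iii),
\[
\frac{F(\omega_n+u_n+\zeta)}{B_n}
=\sum_{l\in S}b_{l,n}\,\frac{C_l(\omega_n+u_n+\zeta)}{C_l(\omega_n)}\,e^{l\zeta}
\ \longrightarrow\ \sum_{l\in S}b_l\,e^{l\zeta}
\]
uniformly for $\abs{\zeta}<1$. The limit vanishes at $\zeta=0$. It does not
vanish identically, being a nonzero polynomial in $e^{\zeta}$. By Hurwitz's
theorem, $F$ has a zero within distance $1$ of $\omega_n+u_n$ for all large $n$
in the subsequence.
\end{proof}

\section{Generic solutions}\label{generic}

We now show that a zero whose iterates grow fast enough is generic. We use the
following standard properties of valuations.

\begin{fact}[see {\cite[Chapter XII, \S4]{lang}}]
A valuation $v:K^*\to\Z$ on a field $K$ extends to a valuation $v:L^*\to\Q$ on
any finite extension $L$ of $K$. If a nonempty finite sum of elements of $L^*$
is zero, then two of its terms have the same valuation.
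\end{fact}

\begin{prop}\label{criterion}
(SC) Let $f(a)=0$, and put $a_j=e_j(a)$ and $\bar a=(a_0,\ldots,a_{k-1})$.
Assume that $c_l(\bar a)\neq0$ for all $l\in S$, that $a_0\neq0$, and that
\begin{equation}\label{growth}
\abs{a_j}>N(\abs{a_0}+\cdots+\abs{a_{j-1}})\qquad\text{for }1\leq j<k.
\end{equation}
Then $a$ is a generic solution.
\end{prop}

\begin{proof}
Go through $a_0,\ldots,a_{k-1}$ in order, and discard each element which lies
in the $\Q$-span of the previous ones. The remaining elements
$t_1,\ldots,t_d$ form a basis of the $\Q$-span of $\bar a$. The relation
\begin{equation}\label{root}
\sum_{l\in S}c_l(\bar a)\,a_k^l=0
\end{equation}
shows that $a_k$ is algebraic over $\Q(\bar a)=\Q(t_1,\ldots,t_d)$. The numbers
$e^{t_1},\ldots,e^{t_d}$ are among $a_1,\ldots,a_k$, so they are algebraic over
this field too. By (SC), $t_1,\ldots,t_d$ are algebraically independent. Thus
$\td_{\Q}(a_0,\ldots,a_k)=d$, and we must show that nothing was discarded.

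The ring $R=\Q^{alg}[t_1,\ldots,t_d]$ is a polynomial ring in $d$ variables;
let $K\subseteq\C$ be its field of fractions. Each of $a_0,\ldots,a_{k-1}$ is a
nonzero linear form, hence a prime of $R$. Each $c_l(\bar a)$ is a nonzero
element of $R$ of degree at most $N$.

Suppose that $a_j$ is the first discarded element. Then $1\leq j<k$, the
elements $a_0,\ldots,a_{j-1}$ are distinct variables of $R$, and
\begin{equation}\label{additive}
ma_j=\sum_{h\in I}m_ha_h
\end{equation}
for some nonempty $I\subseteq\{0,\ldots,j-1\}$ and nonzero integers $m$ and
$m_h$. Exponentiating, we get
\begin{equation}\label{multiplicative}
a_{j+1}^{\,m}=\prod_{h\in I}a_{h+1}^{\,m_h}.
\end{equation}
No two of the primes $a_{h+1}$, $h\in I$, are associate. This is trivial if
$\abs{I}=1$. If $\abs{I}\geq2$, it holds because $a_1,\ldots,a_{j-1}$ are
distinct variables, while $a_j$ involves at least two variables.

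Fix $h\in I$. Let $v$ be the valuation on $K$ given by the exponent of the
prime $a_{h+1}$, and extend it to $K(a_k)$. By \eqref{multiplicative},
\[ v(a_{j+1})=m_h/m. \]
If $j+1<k$, then $a_{j+1}$ is a prime of $R$, so this number is $0$ or $1$. If
$j+1=k$, we use \eqref{root}, whose terms are all nonzero. Two of them, with
indices $l\neq l'$, have the same valuation, so
\[
v(a_k)=\frac{v(c_{l'}(\bar a))-v(c_l(\bar a))}{l-l'},
\]
and both valuations in the numerator lie between $0$ and $N$. In either case
$\abs{m_h/m}\leq N$.

Since this holds for every $h\in I$, equation \eqref{additive} gives
$\abs{a_j}\leq N\sum_{h\in I}\abs{a_h}$, which contradicts \eqref{growth}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $w\in H$ be a zero of $F$, and let $a=\lambda_0(w)$. Then $f(a)=0$, and
$e_j(a)=\lambda_j(w)$ for $j<k$. If $\abs{w}$ is large enough, then $a$
satisfies the hypotheses of Proposition~\ref{criterion} by
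Lemma~\ref{logs}(i) and (ii), so $a$ is generic.
Proposition~\ref{existence} provides infinitely many such $w$, and they give
distinct solutions because $w=e_{k-1}(a)$.
\end{proof}

\begin{remark}
Irreducibility and the occurrence of $x_0$ were used only to obtain
$\abs{S}\geq2$. So the conclusion holds for every
$p\in\Q^{alg}[x_0,\ldots,x_k]$ which is not of the form
$c(x_0,\ldots,x_{k-1})\,x_k^l$. Section~\ref{zeros} does not use (SC), and it
is valid for arbitrary complex coefficients.
\end{remark}

\end{document}
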